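\documentclass[12pt, a4paper]{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\body}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Deciding whether the attractor of a directed graph IFS is a standard IFS attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can decide whether the attractor of a $2$-vertex directed graph iterated function system (IFS) of rational similarities of $\R$ is self-similar. One such attractor is self-similar, but every IFS generating it has a non-computable contraction ratio. For each $k\geq2$ it is also undecidable whether the attractor of a $(k+1)$-vertex system on $\R$ can be generated with $k$ vertices, even when the given system is strongly separated. In contrast, we give a decidable necessary and sufficient condition for self-similarity for a class of systems on $\R^d$ that includes all strongly separated ones.
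\end{abstract}

\section{Introduction}\label{one}

When does a directed graph IFS produce a set that no standard IFS can produce? Boore and Falconer \cite{BF} showed that this does happen. They found $2$-vertex systems on $\R$ whose attractors are not self-similar, however much the maps of a generating IFS are allowed to overlap. They expected the same to happen with more vertices, so that many $3$-vertex attractors could not be obtained from two vertices, and so on. Boore \cite{Bo} and Falconer, Hu and Zhang \cite{FHZ} later gave much wider sufficient conditions for an attractor not to be self-similar, and \cite{FHZ} determines the graphs that carry examples. These papers leave open the problem of finding a necessary and sufficient condition that can be checked for a given system. It is a version of the inverse problem, studied by Feng and Wang \cite{FW}, of finding all the IFSs that generate a given set.

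We show that in general there is no such condition, and we supply one for a large class of systems. In each of the following three results, \emph{no separation condition is imposed on the system being sought}.

\begin{enumerate}
\item It is undecidable whether the attractor of a $2$-vertex system on $\R$, with maps of the form $x\mapsto\pm2^{-n}x+q$, $q\in\mathbb{Q}$, is self-similar (Theorem \ref{thmC}). One of these attractors is self-similar, although every IFS generating it has a non-computable, hence transcendental, ratio (Corollary \ref{corD}).
\item For each $k\geq2$, it is undecidable whether the attractor of a rational $(k+1)$-vertex system on $\R$ satisfying the convex strong separation condition is an attractor of a system with at most $k$ vertices (Theorem \ref{thmB}).
\item For systems on $\R^d$ that are of finite type and not ruled, self-similarity is equivalent to the absence of certain cycles in a finite graph, and it is decidable when the coefficients are algebraic (Theorem \ref{thmA}). This class, defined in Section \ref{two}, contains all strongly separated systems.
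\end{enumerate}

The third result shows that the first two are sharp. The problem in (1) becomes decidable if the attractor has empty interior, and the problem in (2) becomes decidable if $k=1$.

In Section \ref{three} we prove that the similar copies of one attractor inside another occupy only finitely many relative positions. For strongly separated self-similar sets, finiteness and interior theorems of this kind are due to Elekes, Keleti and M\'ath\'e \cite{EKM}, and we follow them in exploiting the positive measure of a copy. Copies need not be relatively open \cite{Xi}, so compactness alone does not settle whether finitely many of them cover the attractor. The graph that settles this is built in Section \ref{four}; see \cite{LT} for a related problem about languages of infinite words. Sections \ref{five} and \ref{six} contain the two undecidability theorems. They are independent of each other and of Sections \ref{three} and \ref{four}.

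Dube \cite{Du} and Jolivet and Kari \cite{JK} proved that some other properties of attractors are undecidable. Their systems are planar and self-affine, and their arguments use different rates of contraction in the two coordinates. Our attractors lie in $\R$ and are described by ordinary finite automata, and the difficulty is caused by the unknown second system. For comparison, the least number of states of an automaton with word-labelled edges accepting a given regular language is computable \cite{Ha}. The additional freedom in the geometric problem is that similarities can do arithmetic on the digits.

\section{Notation and background theory}\label{two}

A \emph{directed graph IFS}, or \emph{system}, on $\R^d$ consists of a finite directed graph with vertex set $V$ and a contracting similarity $S_e$, of ratio $r_e$, for each edge $e$. As in \cite{BF}, graphs are strongly connected and at least two edges leave each vertex. Writing $t(e)$ for the terminal vertex of $e$, the \emph{attractors} are the unique non-empty compact sets satisfying
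\begin{equation}\label{inv}
F_v=\bigcup_{e \text{ leaving } v}S_e(F_{t(e)})\qquad(v\in V),
\end{equation}
see \cite{MW}. A \emph{$k$-vertex attractor} is an attractor of some system with at most $k$ vertices. The $1$-vertex systems are the \emph{standard IFSs}, and their attractors are the \emph{self-similar} sets. The \emph{strong separation condition} (SSC) holds if the unions in (\ref{inv}) are disjoint. The \emph{convex strong separation condition} (CSSC) holds if the convex hulls of their terms are disjoint.

For a path $p=e_1\cdots e_n$, possibly empty, we put $S_p=S_{e_1}\circ\cdots\circ S_{e_n}$ and define $r_p$ and $t(p)$ accordingly. We write $|g|$ for the ratio of a similarity $g$, and $r_{\min}=\min_e r_e$. A point of $F_v$ is \emph{eventually periodic} if it is the image under $S_p$ of the fixed point of $S_c$, where $p$ is a path from $v$ and $c$ is a cycle at $t(p)$. Such points are dense in $F_v$.

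A \emph{piece} is a pair $(h,a)$, where $h$ is a similarity and $a\in V$. Its \emph{body} is $h(F_a)$. A \emph{patch} $\Gamma$ is a finite set of pieces, and $\body{\Gamma}$ is the union of their bodies. The \emph{$\rho$-subdivision} of $\Gamma$ is obtained by repeatedly replacing any piece $(h,a)$ with $|h|>\rho$ by the pieces $(hS_e,t(e))$, for $e$ leaving $a$. For $0<\rho\leq1$ let $\cP_v(\rho)$ be the $\rho$-subdivision of $\{(\mathrm{id},v)\}$.

A system is of \emph{finite type} if, for each $R>0$, only finitely many maps $h^{-1}h'$ arise from pieces $(h,a),(h',a')\in\cP_v(\rho)$ whose bodies are within distance $R\rho$, as $v$ and $\rho$ vary. This is a version of the condition of \cite{NW}, expressed through the neighbour maps of \cite{BG}. The SSC implies finite type, since the paths defining two such pieces differ only in suffixes of bounded length. Systems on $\R$ with maps $x\mapsto\pm2^{-n}x+q$, $q\in\mathbb{Q}$, are also of finite type, since the coefficients of $h^{-1}h'$ are then bounded rationals with bounded denominators.

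A system is \emph{ruled} if some attractor $F_v$ has a non-empty relatively open subset $U$ such that $U+[-1,1]\theta\subset F_v$ for some vector $\theta\neq0$. Systems with totally disconnected attractors are not ruled, and neither is the usual IFS for the Sierpi\'nski triangle. A system on $\R$ is ruled exactly when its attractors have non-empty interior.

We use basic facts about finite automata and Turing machines \cite{HU}, together with three classical theorems.
\begin{itemize}
\item The first-order theory of the real field, with algebraic parameters, is decidable (Tarski \cite{Ta}).
\item It is undecidable whether a finite set of Wang tiles, that is unit squares with coloured sides, tiles the plane by translations so that the colours of adjacent sides match (Berger \cite{Be}).
\item There is a computable infinite binary tree with no computable infinite branch (Kleene \cite{Kl}).
\end{itemize}

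\section{A finiteness result}\label{three}

In this section and the next the system is of finite type and is not ruled, and we exclude the trivial case in which the attractors are single points. The affine hulls of the attractors have a common dimension and the maps $S_e$ take hulls onto hulls. After choosing isometric coordinates in each hull we may assume that \emph{every attractor spans $\R^d$}. Let $B_R$ be the closed ball of radius $R$ about $0$, and let $B=B_1$. After rescaling we may assume that $S_e(B)\subset B$ for all $e$. Then $F_v\subset B$, and $S_e(B_R)\subset B_R$ for $R\geq1$.

These changes do not affect self-similarity. They are effective for algebraic coefficients, since the hulls are found by starting with one point of each attractor and applying the maps $S_e$ until no dimension increases.

\begin{lem}\label{basic}
\textup{(a)} For each $R$ there are only finitely many sets $S_p^{-1}(F_v)\cap B_R$, where $p$ is a path from $v$.

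\textup{(b)} There is an $s$ such that $\Hs(F_v\cap B(x,\rho))\asymp\rho^s$ for $v\in V$, $x\in F_v$ and $0<\rho\leq1$.
\end{lem}

\begin{proof}
Part (a) follows from the definition of finite type, as $(S_p,t(p))\in\cP_v(r_p)$.

Part (b) is standard. Each attractor contains a copy of every other, so their covering numbers at scale $\rho$ are all comparable to one function $N(\rho)$. The set $F_v\cap B(x,\rho)$ contains a body of ratio comparable to $\rho$, and meets the bodies of boundedly many pieces of $\cP_v(\rho)$. Its covering number at scale $\rho\rho'$ is therefore comparable to $N(\rho')$. Hence $N(\rho\rho')\asymp N(\rho)N(\rho')$, which gives $N(\rho)\asymp\rho^{-s}$ for some $s$. A weak limit $\mu$ of normalised counting measures on maximal separated subsets of $F_v$ then satisfies $\mu(B(x,\rho))\asymp\rho^s$, and any such measure is comparable to $\Hs$ on $F_v$.
\end{proof}

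\begin{lem}\label{holes}
There is a constant $0<c\leq1$ with the following property. For all $v\in V$, $x\in F_v$, $0<\rho\leq1$ and unit vectors $\theta$, there are $y\in F_v\cap B(x,\rho)$ and $\tau\in[-\rho,\rho]$ with $\dist(y+\tau\theta,F_v)\geq c\rho$.
\end{lem}

\begin{proof}
Otherwise there are a vertex $v$ and $x_n,\rho_n,\theta_n$ for which the statement fails with $c=1/n$. Choose a piece of $\cP_v(\rho_n)$, with map $h_n$, whose body contains $x_n$. By Lemma \ref{basic}(a) we may pass to a subsequence along which $P=h_n^{-1}(F_v)\cap B_4$ is constant, $h_n^{-1}(x_n)\to x\in P\cap B$, and the directions $\theta_n$ pulled back by $h_n$ converge to a unit vector $\theta$. Then $y+\tau\theta\in P$ whenever $y\in P$, $|y-x|<1$ and $|\tau|\leq1$. Applying any $h_n$ from the subsequence shows that the system is ruled.
\end{proof}

Let $\cE(a,v)$ be the set of similarities $g$ with $g(F_a)\subset F_v$. We call these \emph{embeddings}. For a similarity $k$ we put $\|k\|=\sup_{x\in B}|k(x)-x|$.

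\begin{lem}\label{discrete}
For each $\rho_0>0$, only finitely many $g\in\cE(a,v)$ have $|g|\geq\rho_0$.
\end{lem}

\begin{proof}
These maps form a compact set, so it is enough to rule out a sequence of embeddings $g_n\to g$ with $g_n\neq g$. Put $F=F_a$, $k_n=g^{-1}g_n$ and $\delta_n=\|k_n\|$. The set $k_n(F)$ lies within $\delta_n$ of $F$, and it lies inside $g^{-1}(F_v)$, which has finite measure. So $\Hs(k_n(F)\setminus F)\to0$. Also $\Hs(k_n(F))\to\Hs(F)$. It follows that
\begin{equation}\label{almost}
\Hs\bigl(k_n^j(F)\,\triangle\,F\bigr)\to0\qquad\text{for each fixed }j\in\mathbb{Z}.
\end{equation}

Along a subsequence, $(k_n-\mathrm{id})/\delta_n$ converges to an affine map $\xi$ with $\sup_B|\xi|=1$. Then $k_n^j(x)=x+j\delta_n\xi(x)+o(\delta_n)$ uniformly on $B$, for each fixed $j$. Since $F$ spans $\R^d$, the map $\xi$ does not vanish identically on $F$. So for some $\gamma>0$ the set $F'=\{x\in F:|\xi(x)|\geq\gamma\}$ has positive measure.

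Let $\rho=4\delta_n/c$, with $c$ as in Lemma \ref{holes}, and take a maximal $4\rho$-separated subset $\{x_i\}$ of $F'$. By Lemma \ref{basic}(b) it has at least a constant times $\rho^{-s}$ elements. Lemma \ref{holes} gives $y_i\in F\cap B(x_i,\rho)$ and $|\tau_i|\leq\rho$ such that the point $y_i'=y_i+\tau_i\xi(x_i)/|\xi(x_i)|$ is at distance at least $4\delta_n$ from $F$. Choose integers $j_i$ with
\[
|j_i|\leq\frac{4}{c\gamma},\qquad \bigl|\,j_i\delta_n|\xi(x_i)|-\tau_i\bigr|\leq\delta_n .
\]
Then $k_n^{j_i}$ maps $F\cap B(y_i,\delta_n)$ to within $2\delta_n+o(\delta_n)$ of $y_i'$, and so outside $F$ when $n$ is large. The sets $F\cap B(y_i,\delta_n)$ are disjoint, and their total measure is at least a constant times $\rho^{-s}\delta_n^s=(c/4)^s$. This contradicts (\ref{almost}), since the $j_i$ are bounded.
\end{proof}

\begin{cor}\label{rigid}
\textup{(a)} For each $R\geq1$ there are only finitely many maps $g^{-1}g'$, where $g\in\cE(a,v)$, $g'\in\cE(a',v)$, $R^{-1}\leq|g'|/|g|\leq R$ and $\dist(g(F_a),g'(F_{a'}))\leq R|g|$.

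\textup{(b)} If $g\in\cE(a,v)$ then $g(F_a)$ has non-empty interior relative to $F_v$.

\textup{(c)} The coefficients of every embedding lie in the field $\mathbb{K}$ generated by the coefficients of the maps $S_e$.
\end{cor}

\begin{proof}
(a) The ratios of embeddings are bounded above. Take a piece of $\cP_v(\min\{1,|g|\})$, with map $h$, whose body meets $g(F_a)$. Both $g(F_a)$ and $g'(F_{a'})$ lie in $h(B_{R'})$, where $R'$ depends only on $R$ and the system. By Lemma \ref{basic}(a) there is a map $h_0$, from a fixed finite set, with $h^{-1}(F_v)\cap B_{R'}=h_0^{-1}(F_v)\cap B_{R'}$. Then $h_0h^{-1}g$ and $h_0h^{-1}g'$ are embeddings with ratios bounded below, and Lemma \ref{discrete} applies.

(b) Let $x$ be a density point of $g(F_a)$ for the restriction of $\Hs$ to $F_v$. Let $h_n=S_{p_n}$, where the $p_n$ are the initial segments of an infinite path coding $x$. Put
\[
P_n=h_n^{-1}(F_v)\cap B_2,\qquad Q_n=h_n^{-1}g(F_a)\cap B_2 .
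\]
There are finitely many sets $P_n$. There are also finitely many sets $Q_n$, by (a) applied to $h_n$ and the pieces of the $|h_n|$-subdivision of $\{(g,a)\}$. Since $\Hs(P_n\setminus Q_n)\to0$, this measure vanishes for some $n$. As $Q_n$ is closed, Lemma \ref{basic}(b) shows that $P_n$ and $Q_n$ agree in the interior of $B_2$. So $F_v$ and $g(F_a)$ agree near $x$.

(c) Let $x\in F_a$ be the eventually periodic point given by a path $p$ and a cycle $c$. Choose initial segments $q_n$ of an infinite path coding $g(x)$, with $r_{q_n}\asymp r_c^n$. By (a) the maps $(gS_pS_c^n)^{-1}S_{q_n}$ coincide for two values $n<n'$, and so
\[
g\,S_pS_c^{n'-n}S_p^{-1}g^{-1}=S_{q_{n'}}S_{q_n}^{-1}.
\]
The left side is a contraction fixing $g(x)$, and the right side has coefficients in $\mathbb{K}$. Hence $g(x)\in\mathbb{K}^d$. The points $x$ lie in $\mathbb{K}^d$ and span $\R^d$, which proves (c).
\end{proof}

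\section{A criterion for an attractor to be a standard IFS attractor}\label{four}

Let $\Gamma$ be a patch, $h$ a similarity and $R\geq1$. The \emph{view} $\Gamma_R[h]$ is the set of pieces $(k,a)$ in the $1$-subdivision of $h^{-1}\Gamma$ for which $k(B)$ meets $B_R$. It determines the set $h^{-1}\body{\Gamma}\cap B_R$. Since $S_e(B)\subset B$ and $S_e(B_R)\subset B_R$, we have
\begin{equation}\label{view}
\Gamma_R[hS_e]=\bigl(\Gamma_R[h]\bigr)_R[S_e].
\end{equation}

\begin{lem}\label{effective}
For systems with algebraic coefficients there are algorithms for the following tasks.

\textup{(a)} Given an algebraic piece $(h,a)$ and an algebraic patch $\Gamma$ with $\body{\Gamma}\subset F_v$, decide whether $h(F_a)\subset\body{\Gamma}$.

\textup{(b)} Given an algebraic $\rho_0>0$, list all $g\in\cE(a,v)$ with $|g|\geq\rho_0$.
\end{lem}

\begin{proof}
(a) As $\body{\Gamma}$ is closed, the inclusion holds if and only if $\Gamma_1[hS_p]$ is non-empty for every path $p$ from $a$. Generate the pairs $(t(p),\Gamma_1[hS_p])$ in order of the length of $p$, using (\ref{view}). Stop when an empty view appears, or when a whole level gives no new pair. If the inclusion fails then the first event occurs. If it holds then there are finitely many pairs, by Corollary \ref{rigid}(a), and the second occurs.

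(b) We first describe an \emph{exclusion test}. Let $\mathcal{K}$ be a compact semi-algebraic set of similarities, defined with algebraic parameters, and let $Z$ be the body of an algebraic piece. Eventually periodic points give a computable dense sequence of algebraic points of $Z$. By compactness, no $k\in\mathcal{K}$ maps $Z$ into $F_v$ if and only if, for some $n$, no $k\in\mathcal{K}$ maps the first $n$ of these points into $\bigcup S_p(B)$, the union being over the paths of length $n$ from $v$. For each $n$ this is decidable, by Tarski's theorem. So if $\mathcal{K}$ contains no map taking $Z$ into $F_v$, we can verify this in finite time.

Next, given $g\in\cE(a,v)$, we find a neighbourhood of $g$ containing no other embedding. Search for a path $p$ from $a$ and rationals $0<\rho\leq1$ and $0<\eta\leq r_p/3$ such that
\begin{itemize}
\item[(i)] every piece $(h,w)\in\cP_v(\rho)$ for which $h(B)$ meets $gS_p(B_2)$ has its body in $g(F_a)$;
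\item[(ii)] no similarity $k$ with $\eta\leq\|k\|\leq3\eta$ maps $Z=S_p(F_{t(p)})$ into $F_a$.
\end{itemize}
We take $p$ non-empty, so that $3\eta<1$ and the maps in (ii) form a compact set. Such data exist, by Corollary \ref{rigid}(b) and Lemma \ref{discrete}, and they can be verified by part (a) and the exclusion test.

Suppose that $gk\in\cE(a,v)$ and $0<\|k\|<\eta$. A similarity whose positive powers all satisfy $\|k^j\|<1/3$ has all its eigenvalues equal to $1$, so it is a translation, and hence the identity. So there is a least $j\geq1$ with $\|k^j\|\geq\eta$, and then $\|k^j\|\leq\eta+(1+\eta)\eta\leq3\eta$. For $i\leq j$ we have $k^i(Z)\subset S_p(B_2)$. If $k^{i-1}(Z)\subset F_a$ then $gk^i(Z)\subset F_v$, and (i) gives $k^i(Z)\subset F_a$. By induction $k^j(Z)\subset F_a$, contradicting (ii). Thus $\{gk:\|k\|<\eta\}$ is the required neighbourhood.

Finally, the maps to be listed lie in a compact set of the form $\{g:\rho_0\leq|g|\leq C,\ |g(0)|\leq C+1\}$, where $C$ can be computed from two distinct points of $F_a$. They are algebraic by Corollary \ref{rigid}(c). Enumerate the algebraic similarities in this set, test each by (a), and remove a neighbourhood as above of each embedding found. In parallel, run the exclusion test on what remains. By Lemma \ref{discrete} the test eventually succeeds, and the list is then complete.
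\end{proof}

Fix a vertex $u$ and let $\Pi=\{(\mathrm{id},u)\}$. Let $\cC(\rho)$ be the patch of all $(g,u)$ with $g\in\cE(u,u)$ and $\rho\leq|g|<1$. The \emph{state} of a path $p$ from $u$ is
\[
\sigma(p)=\bigl(t(p),\ \Pi_3[S_p],\ \cC(r_p)_1[S_p]\bigr).
\]
By Corollary \ref{rigid}(a) there are finitely many states.

The state $\sigma(pe)$ depends only on $\sigma(p)$ and $e$. In view of (\ref{view}), we need only account for the new maps $g$, those with $r_{pe}\leq|g|<r_p$. Such a map can contribute to the third entry only if $k=S_p^{-1}g$ satisfies $k(B)\cap B\neq\emptyset$, and then $k(B)\subset B_3$. The maps $k$ that arise are exactly those with $r_e\leq|k|<1$, $k(B)\cap B\neq\emptyset$ and $k(F_u)\subset S_p^{-1}(F_u)\cap B_3$. They are determined by the second entry of $\sigma(p)$.

The states are therefore the vertices of a finite graph $\mathcal{G}_u$, with an edge labelled $e$ from $\sigma(p)$ to $\sigma(pe)$. We call $\sigma(p)$ \emph{complete} if $S_p(F_{t(p)})\subset\body{\cC(r_p)}$. This depends only on the first and third entries of the state.

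\begin{thm}\label{thmA}
Let $F_u$ be an attractor of a system on $\R^d$ that is of finite type and not ruled, for instance a system satisfying the SSC. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $F_u$ is the attractor of a standard IFS, with arbitrary overlaps allowed.
\item[\textup{(b)}] Every eventually periodic point of $F_u$ has a relative neighbourhood covered by finitely many sets $g(F_u)\subset F_u$, where the $g$ are contracting similarities.
\item[\textup{(c)}] The finite graph $\mathcal{G}_u$ has no cycle of incomplete states.
\end{itemize}
There is an algorithm which, given such a system with algebraic coefficients, decides whether these conditions hold and, if they do, produces a standard IFS generating $F_u$.
\end{thm}

\begin{proof}
Clearly (a) implies (b).

A cycle of incomplete states gives a path $p$ and a cycle $c$ such that $\sigma(pc^j)$ is incomplete for every $j$. The sets $S_{pc^j}(F_{t(p)})$ shrink to an eventually periodic point, and any finite set of contracting self-embeddings of $F_u$ is contained in $\cC(r_{pc^j})$ for large $j$. So (b) fails at that point. Hence (b) implies (c).

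Suppose that (c) holds and that there are $n$ states. Every path of length $n$ from $u$ then has an initial segment whose state is complete. Hence $F_u=\body{\cC(r_{\min}^n)}$, which gives (a).

In the algebraic case Lemma \ref{effective} allows us to compute $\sigma(p)$ and to test whether it is complete. Computing states level by level, until no new state appears, gives $\mathcal{G}_u$. If (c) holds we output $\cC(r_{\min}^n)$.
\end{proof}

\section{Attractors that can be generated with fewer vertices}\label{five}

We now show that Theorem \ref{thmA} has no analogue for two or more vertices. A second attractor can combine parts of two of the given attractors, placed far apart relative to their size. We arrange that a suitable distance exists exactly when a given set of tiles fails to tile some strip.

A set of words over a finite alphabet $A$ is \emph{unavoidable} if every infinite word over $A$ has a factor, that is a block of consecutive letters, in the set.

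\begin{lem}\label{domino}
It is undecidable, given a non-empty regular language $\cL$ over an alphabet $A$ whose words have even length at least $4$, whether $\cL\cap A^\ell$ is unavoidable for some $\ell$.
\end{lem}

\begin{proof}
Let $A$ consist of a set of Wang tiles and one more letter $\#$. Let $\cL$ be the set of words $a_1\cdots a_\ell$, with $\ell\geq4$ even, that violate at least one of these conditions:
\begin{itemize}
\item exactly one of $a_1,\dots,a_{\ell-1}$ is $\#$;
\item if $a_1$ and $a_2$ are tiles then $a_2$ fits to the right of $a_1$;
\item if $a_1$ and $a_\ell$ are tiles then $a_\ell$ fits above $a_1$.
\end{itemize}
This language is regular. From its first $\#$ onwards, an infinite word with no factor in $\cL\cap A^\ell$ lists the rows of a tiling of a half-strip of width $\ell-2$, separated by $\#$. Conversely every such tiling gives such a word. By compactness these tilings exist for all even $\ell\geq 4$ if and only if the tiles tile the plane. The lemma follows from Berger's theorem.
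\end{proof}

Fix $k\geq2$ and such a language $\cL$. Take a non-deterministic automaton for $\cL$ with one initial state, which no transition enters, and one final state, which no transition leaves. Let $T$ be its set of transitions, and let $\lambda(b)\in A$ be the letter read by $b\in T$. A transition is \emph{initial} if it leaves the initial state, and \emph{final} if it enters the final state. No transition is both. A pair $bb'$ is \emph{consecutive} if $b'$ starts where $b$ ends.

Our \emph{symbols} are the elements of $A$ and $T$, together with $z$, $y$ and $x_i,x_i',y_i$ for $1\leq i\leq k-2$. We identify them with distinct powers of $100$. All the linear relations considered below have coefficients less than $100$ in modulus, so they can be checked one symbol at a time. Put $\bar b=\lambda(b)-b$. The \emph{digits} are the integers
\[
0,\quad a,\quad b,\quad \bar b,\quad \bar b+b',\quad 4z,\quad 5z,\quad 7z,\quad y,\quad x_i,\quad x_i',\quad y_i,
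\]
where $a\in A$, $b,b'\in T$ and $b\neq b'$. The \emph{weight} of a digit is the sum of the coefficients of the letters of $A$ in it, so it is $0$ or $1$. Comparing coefficients gives three facts.
\begin{itemize}
\item[(D1)] Two digits have sum $a\in A$ only if they are $a$ and $0$, or $b$ and $\bar b$ with $\lambda(b)=a$.
\item[(D2)] A sum $a+b$ is not a digit, and nor is the sum of two digits of weight $1$.
\item[(D3)] Digits $X,Y,Z$ satisfy $2X-3Y+Z=0$ only if $X=Y=Z$ or $(X,Y,Z)=(4z,5z,7z)$.
\end{itemize}
For (D3), note that the equation has only constant solutions in $\{-1,0,1\}$, and that its only other solution in $\{0,4,5,7\}$ is $(4,5,7)$.

Let $D$ be the largest modulus of a digit and put $r=1/(100D)$. If $\sum_{i\geq0}c_ir^i=0$ with integers $|c_i|\leq4D$, then all the $c_i$ vanish. So we may identify a sequence of digits $c_0c_1\cdots$ with the number $\sum c_ir^i$, and no carrying occurs in the sums below. Let $C$ be the set of all these numbers. Each lies within $0.02$ of its first digit. A word $w=c_0\cdots c_{n-1}$ defines the similarity
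\[
S_w(x)=c_0+c_1r+\cdots+c_{n-1}r^{n-1}+r^nx,
\]
which prefixes $w$ to a digit sequence.

Our system has the $k+1$ vertices $u,v,o,o_1,\dots,o_{k-2}$. Each edge is labelled by a word $w$ of one or two digits and carries the map $S_w$. In the table, $bb'$ ranges over consecutive pairs.
\[
\begin{array}{c|c|l}
\text{from}&\text{to}&\text{labels}\\ \hline
o&o&0\\
o&u&bb'\\
o_i&o_i&x_i\\
o_i&u&x_i'\\
v&v&a\in A\\
v&u&\bar b\ \ (b\text{ initial});\quad \bar b_1+b_2\ \ (b_1,b_2\in T,\ b_1\neq b_2)\\
u&u&4z,\ 5z,\ 7z;\quad\text{every label of an edge leaving }v;\\
&&bb';\quad \bar b\,\bar b'\ \ (b\text{ not initial})\\
u&o&\bar b\ \ (b\text{ final})\\
u&v&y\\
u&o_i&y_i
\end{array}
\]
At each vertex no label is a prefix of another. So the CSSC holds, and a point of an attractor determines the path that spells its digits. Note that $F_v\subset F_u$.

\begin{lem}\label{prefix}
If $w$ is a vertex and $g$ is a similarity with $g(F_u)\subset F_w$, then $g=S_p$ for a path $p$ from $w$ to $u$.
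\end{lem}

\begin{proof}
Let $C_0\subset F_u$ be the set of points with all digits in $\{4z,5z,7z\}$. We first show that a similarity $f$ is the identity if $f(C_0)\subset C$ and the points of $f(C_0)$ do not all have the same first digit.

For such an $f$ the diameter of $f(C_0)$, which is $3z|f|/(1-r)$, exceeds $0.9$. For $x\in C_0$ the images under $f$ of $4z+rx$, $5z+rx$ and $7z+rx$ satisfy $2X-3Y+Z=0$. Their first digits satisfy this equation with an error of at most $0.12$, so they satisfy it exactly. They are not all equal, since $3z|f|>0.04$. By (D3), $f$ preserves the first digit of every point of $C_0$. For $c\in\{4z,5z,7z\}$ the map $S_c^{-1}fS_c$ takes $C_0$ into $C$ and has the same ratio as $f$, so it satisfies the same hypothesis. By induction $f$ preserves all digits, and is the identity.

Applying this after removing the longest common prefix of the points of $g(C_0)$, we find that $g$ prefixes a fixed word. This word followed by $4z,4z,\dots$ is spelt by a path from $w$. The digit $4z$ occurs only as the label of a loop at $u$, so the word is spelt by a path from $w$ to $u$.
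\end{proof}

\begin{lem}\label{merge}
If $\cL\cap A^\ell$ is unavoidable for some $\ell$, then $F_u$ is a $k$-vertex attractor.
\end{lem}

\begin{proof}
Let $\beta=b_1\cdots b_\ell$ and $\beta'$ range over the accepting runs of length $\ell$ of the automaton, and put
\begin{equation}\label{H}
H=r^\ell F_o\ \cup\ \bigcup_{\beta'}S_{\beta'}(F_v).
\end{equation}
As $\ell$ is even, each $\beta'$ is spelt by a path from $o$ to $u$. Hence $r^\ell F_o\subset H\subset F_o$. It follows that $F_o$ is the union of $H$ and finitely many contracted copies of $F_u$.

Let $\bar\beta=\bar b_1\cdots\bar b_\ell$. Adding words digit by digit, we have
\[
H_\beta:=H+S_{\bar\beta}(0)=S_{\bar\beta}(F_o)\ \cup\ \bigcup_{\beta'}S_{\bar\beta+\beta'}(F_v).
\]
The word $\bar\beta=\bar b_1(\bar b_2\bar b_3)\cdots(\bar b_{\ell-2}\bar b_{\ell-1})\bar b_\ell$ is spelt by a path from $v$ to $o$. Each $\bar\beta+\beta'$ is spelt by a path from $v$ to $v$ or to $u$, and $\bar\beta+\beta$ is the word $\lambda(\beta)$ read by $\beta$. Therefore
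\[
S_{\lambda(\beta)}(F_v)\subset H_\beta\subset F_v .
\]
By compactness there is an $n$ such that every $\alpha\in A^n$ has the form $\alpha'\lambda(\beta)\alpha''$ for some $\beta$. Then $S_\alpha(F_v)\subset S_{\alpha'}(H_\beta)\subset F_v$. The rest of $F_v$ comes from paths that reach $u$ within $n$ steps. So $F_v$ is a finite union of copies of $H$ and $F_u$ with ratios at most $1$.

Substitute these expressions for $F_o$ and $F_v$ into (\ref{H}) and into the equation (\ref{inv}) for $F_u$. The result is a system with the $k$ attractors $F_u,H,F_{o_1},\dots,F_{o_{k-2}}$.
\end{proof}

\begin{lem}\label{nomerge}
If $F_u$ is a $k$-vertex attractor, then $\cL\cap A^\ell$ is unavoidable for some $\ell$.
\end{lem}

\begin{proof}
Let $H_0=F_u,H_1,\dots,H_m$, with $m\leq k-1$, be the attractors of a second system. For a vertex $w\neq u$ of our system, call a point $\xi\in F_w$ \emph{trapped} if its path never leaves $w$. The trapped points are $0\in F_o$, the points $x_ix_i\cdots\in F_{o_i}$, and the points of $F_v$ with all digits in $A$. Say that $H_j$ \emph{serves} $\xi$ if there are similarities $g$ of arbitrarily small ratio with $\xi\in g(H_j)\subset F_w$.

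Every trapped point is served by some $H_j$. Indeed, iterating the second system expresses $F_u$ as a finite union of arbitrarily small copies of the $H_j$, and $F_u$ contains a copy of $F_w$ at positive distance from the rest of $F_u$. By Lemma \ref{prefix}, $H_0$ serves no trapped point.

\medskip
\noindent(a) \emph{Suppose that $g(H_j)\subset F_w$, $g'(H_j)\subset F_{w'}$ and $|g'|\leq|g|$. Then $g'g^{-1}$ acts on the digit sequences of points of $g(H_j)$ by shifting them some number $n\geq0$ of places to the right, and adding a fixed sequence with finitely many non-zero terms.}

By strong connectivity $H_j$ contains a copy $\varphi(F_u)$. Lemma \ref{prefix} gives $g\varphi=S_p$ and $g'\varphi=S_{p'}$. So $g'g^{-1}=S_{p'}S_p^{-1}$, which is the map $x\mapsto r^nx+S_{p'}(0)-r^nS_p(0)$. This proves (a).

\medskip
\noindent(b) \emph{A single $H_j$ serves $0\in F_o$ and all the trapped points of $F_v$.}

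Suppose that $H_j$ serves $\xi=x_ix_i\cdots\in F_{o_i}$ and also a trapped point $\xi'$ at another vertex. Take corresponding maps $g,g'$ with $|g'|\leq|g|$, and let $\eta=gg'^{-1}(\xi')\in F_{o_i}$. No digit of $\xi'$ is $x_i$, so $\eta\neq\xi$ by (a). Thus $\eta$ has the digit $x_i'$ in some place. By (a), $g'g^{-1}(\xi)$ has a digit $c+x_i-x_i'$, where $c$ is a digit of $\xi'$. There is no such digit. So the $k-2$ trapped points at the vertices $o_i$ use up $k-2$ of the sets $H_1,\dots,H_m$, and these serve no other trapped point. At most one set remains, which proves (b).

\medskip
Replace this set by a copy $H$ with $0\in H\subset F_o$. For each infinite word $\alpha$ over $A$, parts (a) and (b) give $n\geq0$, $h\in H$ and a number $t$ such that
\[
t+r^nH\subset F_v,\qquad t+r^nh=\alpha .
\]
Here $t\in F_v$, as it is the image of $0$, and $t$ has finitely many non-zero digits.

\medskip
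\noindent(c) \emph{There are $j\geq0$ and an accepting run $b_1\cdots b_\ell$ such that}
\[
t=\alpha_0\cdots\alpha_{n+j-1}\,\bar b_1\cdots\bar b_\ell\cdots,\qquad
h=0^j\,b_1\cdots b_\ell\,c\cdots,
\]
\emph{where the digit $c$ has weight $1$. In particular $\alpha$ has a factor in $\cL\cap A^\ell$.}

We apply (D1) in each place of the sum $t+r^nh=\alpha$. While the path of $t$ stays at $v$, the digits of $r^nh$ are $0$. The path of $t$ must leave $v$, and by (D1) it does so by a digit $\bar b_1$ with $b_1$ initial. In the corresponding place $h$ has the digit $b_1$, so its path leaves $o$ by an edge $b_1b_2$. The next digit of $t$ is then $\bar b_2$, and it begins an edge at $u$. The transition $b_2$ is not initial. If it is not final, that edge is $\bar b_2\bar b_3$, with $b_2b_3$ consecutive. Then the next edge for $h$ is $b_3b_4$, with $b_3b_4$ consecutive, and so on. As $t$ has finitely many non-zero digits, some $b_\ell$ is final. The path of $t$ is then at $o$, so the next digit of $t$ has weight $0$ and the next digit of $h$ has weight $1$.

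\medskip
\noindent(d) \emph{The length $\ell$ does not depend on $\alpha$.}

Let $h',j',\ell'$ come from another word. Then $t+r^nh'\in F_v$. If $j'<j$, this point has a digit of the form $a+b$, contradicting (D2). By symmetry $j'=j$. If now $\ell'<\ell$, the point has a digit that is the sum of $\bar b_{\ell'+1}$ and another digit of weight $1$, again contradicting (D2). By symmetry $\ell'=\ell$.

\medskip
By (c) and (d), $\cL\cap A^\ell$ is unavoidable.
\end{proof}

The system can be computed from $\cL$, so Lemmas \ref{domino}, \ref{merge} and \ref{nomerge} prove the next theorem.

\begin{thm}\label{thmB}
Fix $k\geq2$. There is no algorithm which, given a $(k+1)$-vertex system on $\R$ with rational coefficients satisfying the CSSC, and a vertex $u$, decides whether $F_u$ is a $k$-vertex attractor. In particular, the least number of vertices needed to generate an attractor of a rational $3$-vertex system satisfying the CSSC is not computable.
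\end{thm}

\section{Attractors of 2-vertex IFSs whose self-similarity cannot be decided}\label{six}

For attractors with interior, Lemma \ref{discrete} fails and the ratio of an embedding can vary continuously. We construct an attractor that is self-similar only if it has one particular kind of embedding, and we force the digits of the ratio of that embedding to record an infinite computation.

Let $\cA$ be a deterministic finite automaton over an alphabet $A\times A$, with initial state $q_{\rm in}$ and a partially defined transition function. Call a sequence $a_1a_2\cdots$ over $A$ \emph{admissible} if, for every $m\geq1$, the automaton can read the whole of the infinite word
\begin{equation}\label{tracks}
(a_{m+1},a_1)\,(a_{m+2},a_2)\,(a_{m+3},a_3)\cdots .
\end{equation}
The next lemma adapts the familiar device of defining a quadratic sequence by its second differences, as used for additive arithmetic with a unary predicate; see \cite{Hal}.

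Consider a non-deterministic Turing machine with a one-way infinite tape, started at time $1$ on the first cell of a blank tape. Its configuration at time $n$ can be written as a word $C_n$ of length $n$, with one letter for each of the first $n$ cells and the state recorded in the scanned cell.

\begin{lem}\label{machine}
From such a machine one can compute $A$ and $\cA$ so that the admissible sequences are exactly the sequences $\#C_1\#C_2\#C_3\cdots$ coming from infinite runs.
\end{lem}

\begin{proof}
Below, $C,C',E,E'$ denote words not containing $\#$. Impose these rules on a sequence.
\begin{itemize}
\item[(i)] It begins with $\#C_1\#C\#$, where $C_1$ is the initial configuration and $|C|=2$.
\item[(ii)] Suppose that an occurrence of $\#C'\#$ starts later than an occurrence of $\#C\#$, and $|C'|=|C|+1$. Then $C'$ follows from $C$ by one step of the machine. Moreover, if the earlier occurrence extends to $\#C\#E\#$, then the later one extends to $\#C'\#E'\#$ with $|E'|=|E|+1$.
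\end{itemize}
The sequence of an infinite run obeys these rules. Conversely, suppose that the rules hold and the sequence begins with $\#C_1\#\cdots\#C_{n+1}\#$, where $|C_j|=j$. Rule (ii), with $C=C_n$ and $C'=E=C_{n+1}$, shows that $C_{n+1}$ follows from $C_n$ and that the next block has length $n+2$. By induction the sequence comes from an infinite run.

A violation of (i) is visible in the second coordinates of (\ref{tracks}). A violation of (ii) is visible in a finite prefix of (\ref{tracks}), for the value of $m$ that aligns the two occurrences. It can be recognised by a finite automaton, because one step of the machine is a local relation between aligned words, and the second and third markers $\#$ of the two occurrences are to be one and two places apart. Take a deterministic automaton accepting the prefixes that exhibit a violation, and delete its accepting states.
\end{proof}

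Fix $A$ and $\cA$. Identify the letters of $A$ with distinct positive powers of $100$, and let $M$ be the largest. Put
\[
\sigma_0=0,\qquad\sigma_1=\tfrac12,\qquad\sigma_2=\tfrac35 .
\]
The numbers $\sigma_1a$ and $\sigma_1a+\sigma_2a'$ are multiples of $10$ in $[0,1.1M]$, and the second determines the ordered pair $(a,a')$. Let $Q$ consist of the states of $\cA$ and a new state $*$, and let $\infty$ be a further symbol. To each $q\in Q$ we assign a finite set of \emph{moves} $(c;q_0,q_1,q_2)$:
\begin{itemize}
\item at $*$, the moves $(\sigma_1a;\,*,\infty,q_{\rm in})$ for $a\in A$;
\item at a state $q$ of $\cA$, the moves $(\sigma_1a+\sigma_2a';\,q',\infty,\infty)$, whenever $\cA$ passes from $q$ to $q'$ on reading $(a,a')$.
\end{itemize}
Different moves at one state have values of $c$ at least $10$ apart.

Let $L=100M$ and $\kappa=1/64$. Choose distinct rationals $p_0$ and $p_q$, $q\in Q$, in $(0.9,0.95)$. Choose a power $\varepsilon$ of $1/2$ so that the closed intervals of radius $2L\varepsilon$ about these points are disjoint and lie in $(0.9,0.95)$. Then $L<1/\varepsilon$. Choose a power $r$ of $1/2$ with $r\leq10^{-7}\varepsilon$, and put $\delta=4Mr$, so that $\delta<10^{-7}$. We use four intervals,
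\[
K=[0.1,0.4],\quad K^+=[0.1-\delta,0.4+\delta],\quad P=[0.2,0.3],\quad J=[0.85,1.05].
\]
For a non-empty compact set $F\subset[0,1]$ and $q\in Q$, define
\begin{align*}
Y_q&=\varepsilon^{-1}(F-p_q),\qquad Y_\infty=[-L,L],\\
X_q&=\bigcup_{(c;q_0,q_1,q_2)\text{ at }q}\Bigl(c+\Bigl[K^+\cup J\cup\bigcup_{j=0}^2(\sigma_j+rY_{q_j})\Bigr]\Bigr),\\
U&=\kappa\bigl[(K^+\setminus P^\circ)\cup J\cup(\sigma_1+rY_*)\cup(\sigma_2+rY_\infty)\bigr],\\
Z&=\{0\}\cup\bigcup_{n\geq0}\kappa r^nP,\qquad G=(1-F)\cup Z .
\end{align*}
All the sets $rY_q$ and $rY_\infty$ lie in $[-10^{-7},10^{-7}]$, and $X_q\subset[-L,L]$. Consider the equation
\begin{equation}\label{F}
\begin{split}
F={}&K\ \cup\ \bigcup_{j=0}^2(\sigma_j+rF)\ \cup\ \bigcup_{q\in Q}(p_q+\varepsilon X_q)\\
&\cup\ (p_0+\varepsilon G)\ \cup\ (1-U)\ \cup\ (1-r+rF).
\end{split}
\end{equation}
Its right side lies in $[0,1]$. It consists of the fixed set $p_0+\varepsilon Z$, finitely many fixed intervals with rational endpoints, and finitely many images of $F$ under contractions $x\mapsto\pm2^{-n}x+t$ with $t\in\mathbb{Q}$. We call such contractions \emph{dyadic}. By the contraction mapping theorem, (\ref{F}) has a unique non-empty compact solution, and from now on $F$ denotes this solution.

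The only obstacle to self-similarity will be the set $Z$, which fills a sequence of gaps in $1-F$. To cover it we need a copy $\kappa\theta F$ inside $G$. The sets $X_q$ test the digits of $\theta$. The interval $K$, which only just fits into $K^+$, holds the copy in position at every scale.

We record some consequences of (\ref{F}). First, $0,1\in F$, and
\begin{equation}\label{shape}
F\subset K\cup[0.9,1]\cup\bigcup_{j=0}^2(\sigma_j+rF),\qquad Y_q\cap[-2L,2L]=X_q\quad(q\in Q).
\end{equation}
Next, let $W$ be the image under $x\mapsto1-x$ of the union of all the terms of (\ref{F}) except the last, and let $W^+=W\cup\kappa P$. Then $1-F=W\cup r(1-F)$, so
\begin{equation}\label{G}
1-F=\{0\}\cup\bigcup_{n\geq0}r^nW,\qquad G=\{0\}\cup\bigcup_{n\geq0}r^nW^+ .
\end{equation}
We have $W\cap[0,0.02]=U$, and
\begin{equation}\label{W}
W^+\subset\kappa K^+\ \cup\ \kappa[0.45,1.05]\ \cup\ [0.05,0.1]\ \cup\ [0.39,1],
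\end{equation}
where the four intervals are disjoint. Both $W$ and $W^+$ have least element $\omega=\kappa(0.1-\delta)>10^{-3}$.

\begin{lem}\label{twovertex}
Every non-degenerate compact interval with rational endpoints is a finite union of images of $F$ under dyadic contractions. The sets $F$ and $Z$ are the attractors of a $2$-vertex system of dyadic contractions, which can be computed from $\cA$.
\end{lem}

\begin{proof}
Write $r=2^{-N}$. As $F$ contains $0$ and all the intervals $r^iK$,
\[
[0,\,0.4\cdot2^{-n}]\subset\bigcup_{j=n}^{n+N-1}2^{-j}F\subset[0,2^{-n}].
\]
Given an interval $I$, take $n\geq1$ with $2^{-n}$ at most half its length. Finitely many rational translates of this union cover the left half of $I$ and stay inside $I$. Their reflections in the midpoint of $I$ cover the right half. Now replace every interval in (\ref{F}), and in the equation $Z=rZ\cup\kappa P$, by such a union. This gives the required system.
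\end{proof}

For numbers $\theta$ and $x$ and a move $(c;q_0,q_1,q_2)$, put
\begin{equation}\label{xj}
x_j=\frac{x-c+(\theta-1)\sigma_j}{r}\qquad(j=0,1,2).
\end{equation}
These numbers are chosen so that
\begin{equation}\label{step}
x+\theta(\sigma_j+rF)=c+\sigma_j+r(x_j+\theta F).
\end{equation}

\begin{lem}\label{yes}
If there is an admissible sequence, then $F$ is self-similar.
\end{lem}

\begin{proof}
Let $a_1a_2\cdots$ be admissible and put $\theta=1+\sum_{i\geq1}a_ir^i$, so that $1\leq\theta\leq1+2Mr$. Call the following pairs $(x,q)$ \emph{good}, for $m,n\geq1$:
\[
\Bigl(\sum_{i\geq0}\sigma_1a_{m+i}r^i,\ *\Bigr),\qquad
\Bigl(\sum_{i\geq0}(\sigma_1a_{m+n+i}+\sigma_2a_{n+i})r^i,\ q_{m,n}\Bigr).
\]
Here $q_{m,n}$ is the state of $\cA$ after it has read the first $n-1$ letters of (\ref{tracks}).

Let $(x,q)$ be good. The leading coefficient $c$ of $x$ belongs to a move $(c;q_0,q_1,q_2)$ at $q$, by admissibility, and $0\leq x-c\leq2Mr$. Therefore
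\[
x+\theta K\subset c+K^+,\qquad x+\theta[0.9,1]\subset c+J,\qquad 0\leq x_j\leq4M .
\]
If $q_j=\infty$ then $x_j+\theta F\subset Y_\infty$. Otherwise (\ref{xj}) shows that $(x_j,q_j)$ is good. Let $\Delta$ be the supremum of $\dist(x+\theta y,X_q)$ over $y\in F$ and all good pairs; it is finite. By (\ref{shape}) and (\ref{step}) we have $\Delta\leq r\Delta$. So $x+\theta F\subset X_q$ for every good pair.

The pair $(\sigma_1(\theta-1)/r,\,*)$ is good, so $\theta(\sigma_1+rF)\subset\sigma_1+rY_*$. We also have $\theta K\subset K^+$, $\theta[0.9,1]\subset J$ and $\theta(\sigma_2+rF)\subset\sigma_2+rY_\infty$. By (\ref{shape}),
\[
\kappa\theta F\subset W^+\cup r\kappa\theta F .
\]
Iterating this and using (\ref{G}) gives $\kappa\theta F\subset G$. On the other hand $P\subset\theta K$, so $Z\subset\kappa\theta F$. Hence
\[
G=(1-F)\cup\kappa\theta F .
\]
Substituting this into (\ref{F}), and replacing the intervals as in Lemma \ref{twovertex}, expresses $F$ as a finite union of contracted similar copies of itself.
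\end{proof}

\begin{lem}\label{no}
Suppose that $F$ is the attractor of a standard IFS $\Psi$. Then there is an admissible sequence $a_1a_2\cdots$ such that $1+\sum_{i\geq1}a_ir^i$ is a power of $2$ multiplied by a product of ratios of maps of $\Psi$.
\end{lem}

\begin{proof}
(a) \emph{There is a number $\theta$, of the stated multiplicative form, with $\kappa\theta F\subset G$ and $|\theta-1|\leq10\delta$.}

The set $p_0+\varepsilon G$ is at positive distance from the rest of $F$. So a high iterate of $\Psi$ expresses $G$ as a finite union of similar copies of $F$. One of these contains infinitely many of the points $\kappa r^n/4\in Z$, and so contains $0=\min G$. It therefore has the form $\lambda F$ or $\lambda(1-F)$ with $0<\lambda\leq1$. Since $G\cap[0,r]=rG$, we may divide by a power of $r$ and assume that $\lambda>r$. Then $\lambda\in G$ gives $\lambda\geq\omega$.

Suppose that the copy is $\lambda(1-F)$. Then $\lambda\omega\in G$ and $\lambda\omega\geq\omega^2>r$, so $\lambda\omega\geq\omega$ and $\lambda=1$. This is impossible, because $1-F$ contains none of the points $\kappa r^n/4$.

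So $\lambda F\subset G$. The interval $\lambda K$ lies in $G\cap(r,1]=W^+$, and its endpoints are in the ratio $4$. Of the four intervals in (\ref{W}), only the first has endpoints in a ratio as large as this. Hence $\lambda K\subset\kappa K^+$, and $\theta=\lambda/\kappa$ satisfies (a).

\medskip
\noindent(b) \emph{Suppose that $q\in Q$, $|x|\leq L$ and $x+\theta F\subset Y_q$. Then there is a move $(c;q_0,q_1,q_2)$ at $q$ such that $|x_j|\leq L$ and $x_j+\theta F\subset Y_{q_j}$ for $j=0,1,2$.}

By (\ref{shape}), $x+\theta F\subset X_q$. The interval $x+\theta K$ has length greater than $0.29$, and the only connected components of $X_q$ that are this long are the intervals $c+K^+$. So $x+\theta K\subset c+K^+$ for some move at $q$. Comparing endpoints gives $|x-c|\leq5\delta$, and so $|x_j|\leq11\delta/r=44M\leq L$. The set (\ref{step}) is contained in $X_q$ and lies within $10^{-3}$ of $c+\sigma_j$. It is therefore contained in $c+\sigma_j+rY_{q_j}$, which proves (b).

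\medskip
\noindent(c) \emph{$\theta=1+\sum_{i\geq1}a_ir^i$ for an admissible sequence $a_1a_2\cdots$.}

The set $\theta(\sigma_1+rF)$ is contained in $\kappa^{-1}G$ and lies within $10^{-3}$ of $\sigma_1$. So it is contained in $\sigma_1+rY_*$. Thus $x^{(1)}=\sigma_1(\theta-1)/r$, which has modulus at most $20M$, satisfies the hypothesis of (b) with $q=*$. Applying (b) repeatedly with $j=0$ gives letters $a_m$ and numbers $x^{(m)}$, all satisfying the same hypothesis, with $x^{(m)}=\sigma_1a_m+rx^{(m+1)}$. The $x^{(m)}$ are bounded, so
\[
x^{(m)}=\sum_{i\geq0}\sigma_1a_{m+i}r^i,\qquad\theta=1+\sum_{i\geq1}a_ir^i .
\]
Now fix $m$, and take $j=2$ at the $m$th step. By (\ref{xj}) the number
\[
\sum_{i\geq1}(\sigma_1a_{m+i}+\sigma_2a_i)r^{i-1}
\]
satisfies the hypothesis of (b) with $q=q_{\rm in}$. Applying (b) repeatedly with $j=0$ expresses it as $\sum_{i\geq1}c_ir^{i-1}$, where the $c_i$ belong to the moves along an infinite path of $\cA$ from $q_{\rm in}$. Both series have integer coefficients in $[0,2M]$, and $2Mr/(1-r)<1$. So $c_i=\sigma_1a_{m+i}+\sigma_2a_i$ for every $i$. This says that $\cA$ can read (\ref{tracks}), and $m$ was arbitrary.
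\end{proof}

\begin{thm}\label{thmC}
There is no algorithm which, given a $2$-vertex system on $\R$ whose maps have the form $x\mapsto\pm2^{-n}x+q$ with $q\in\mathbb{Q}$, and a vertex $u$, decides whether $F_u$ is the attractor of a standard IFS.
\end{thm}

\begin{proof}
Given a deterministic Turing machine, Lemmas \ref{machine} and \ref{twovertex} produce such a system with $F_u=F$. By Lemmas \ref{yes} and \ref{no}, $F$ is self-similar if and only if the machine runs for ever when started on a blank tape. This property of the machine is undecidable.
\end{proof}

We end with an example showing that Corollary \ref{rigid}(c) fails for ruled systems.

\begin{cor}\label{corD}
There is a $2$-vertex system on $\R$ with rational coefficients which has a self-similar attractor $F$ with the following property. Every standard IFS generating $F$ contains a map whose ratio is not a computable real number. In particular $F$ has no generating IFS with algebraic ratios.
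\end{cor}

\begin{proof}
Take Kleene's tree. Consider a machine that repeatedly guesses one more bit, appends it to a stored binary word, and halts if the word is not in the tree. This machine has an infinite run, but no computable one. By Lemmas \ref{machine} and \ref{yes}, the corresponding set $F$ is self-similar.

Suppose that all the ratios of some generating IFS were computable. By Lemma \ref{no}, the number $\sum_{i\geq1}a_ir^i$ would be computable for some admissible sequence. Two such series whose coefficients first differ in place $i$ have sums at least $r^i$ apart, so the sequence itself would be computable. By Lemma \ref{machine} this would give a computable infinite run, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} C.~Bandt and S.~Graf, \emph{Self-similar sets VII. A characterization of self-similar fractals with positive Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{114} (1992), 995--1001.

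\bibitem{Be} R.~Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{Bo} G.~C. Boore, \emph{Some new classes of directed graph IFSs}, arXiv:1402.6092.

\bibitem{BF} G.~C. Boore and K.~J. Falconer, \emph{Attractors of directed graph IFSs that are not standard IFS attractors and their Hausdorff measure}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 325--349; arXiv:1108.2418.

\bibitem{Du} S.~Dube, \emph{Undecidable problems in fractal geometry}, Complex Systems \textbf{7} (1993), 423--444.

\bibitem{EKM} M.~Elekes, T.~Keleti and A.~M\'ath\'e, \emph{Self-similar and self-affine sets: measure of the intersection of two copies}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 399--440.

\bibitem{FHZ} K.~J. Falconer, J.~Hu and J.~Zhang, \emph{A dichotomy on the self-similarity of graph-directed attractors}, arXiv:2208.05169.

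\bibitem{FW} D.-J. Feng and Y.~Wang, \emph{On the structures of generating iterated function systems of Cantor sets}, Adv. Math. \textbf{222} (2009), 1964--1981.

\bibitem{Hal} J.~Y. Halpern, \emph{Presburger arithmetic with unary predicates is $\Pi^1_1$ complete}, J. Symbolic Logic \textbf{56} (1991), 637--642.

\bibitem{Ha} K.~Hashiguchi, \emph{Algorithms for determining the smallest number of nonterminals (states) sufficient for generating (accepting) a regular language}, ICALP 1991, Lecture Notes in Comput. Sci. \textbf{510}, Springer, 1991, 641--648.

\bibitem{HU} J.~E. Hopcroft and J.~D. Ullman, \emph{Introduction to Automata Theory, Languages, and Computation}, Addison-Wesley, Reading, 1979.

\bibitem{JK} T.~Jolivet and J.~Kari, \emph{Undecidable properties of self-affine sets and multi-tape automata}, arXiv:1401.0705.

\bibitem{Kl} S.~C. Kleene, \emph{Recursive functions and intuitionistic mathematics}, Proc. Internat. Congress Math. (Cambridge, Mass., 1950), vol.~1, Amer. Math. Soc., 1952, 679--685.

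\bibitem{LT} M.~Latteux and E.~Timmerman, \emph{Finitely generated $\omega$-languages}, Inform. Process. Lett. \textbf{23} (1986), 171--175.

\bibitem{MW} R.~D. Mauldin and S.~C. Williams, \emph{Hausdorff dimension in graph directed constructions}, Trans. Amer. Math. Soc. \textbf{309} (1988), 811--829.

\bibitem{NW} S.-M. Ngai and Y.~Wang, \emph{Hausdorff dimension of self-similar sets with overlaps}, J. London Math. Soc. (2) \textbf{63} (2001), 655--672.

\bibitem{Ta} A.~Tarski, \emph{A Decision Method for Elementary Algebra and Geometry}, 2nd ed., University of California Press, Berkeley, 1951.

\bibitem{Xi} J.-C. Xiao, \emph{On a self-embedding problem for self-similar sets}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 3002--3011.

\end{thebibliography}

\end{document}
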